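# KAM for quasi-linear forced Hamiltonian NLS without non-degeneracy, and its failure in higher dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct linearly stable quasi-periodic solutions for quasi-periodically forced, quasi-linear Hamiltonian Schrödinger equations on the circle, with no non-degeneracy assumption on the nonlinearity. The frequency may be confined to a prescribed Diophantine direction. The range of masses and the $O(\varepsilon)$ bound on the measure of the excluded frequencies are optimal. We also show that the result fails on $\mathbb T^n$, $n\ge2$: there is a smooth linear Hamiltonian perturbation of order one, with two frequencies, for which no Diophantine frequency admits a solution.

## 1. Introduction and Main results

A basic problem for forced Hamiltonian PDEs is to find solutions that oscillate with the frequencies of the forcing. We study it for
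$$iu_t=u_{xx}+mu+\varepsilon f(\omega t,x,u,u_x,u_{xx}),\qquad x\in\mathbb T=\mathbb R/2\pi\mathbb Z,\quad \omega\in\mathbb R^d .$$
That is, we look for $u:\mathbb T^{d+1}\to\mathbb C$ with
$$\mathcal F(u):=i\omega\cdot\partial_\varphi u-u_{xx}-mu-\varepsilon f(\varphi,x,u,u_x,u_{xx})=0. \tag{1.1}$$

KAM theory for unbounded perturbations goes back to Kuksin [K], and was extended to the derivative NLS by Liu and Yuan [LY]. Perturbations of maximal order were treated by Baldi, Berti and Montalto [BBM], building on [IPT]. Their method covers the reversible NLS [FP] and reversible linear Klein–Gordon equations [BFPT], where parity removes the difficulty of double eigenvalues. Double eigenvalues are handled by block reducibility for the Kirchhoff equation in [M] and for linear Schrödinger equations with a potential in [MP].

The closest result is Feola's [F, Theorem 1]. It gives linearly stable solutions of (1.1) for $\omega$ in a subset of $\Lambda=[\frac12,\frac32]^d$ whose measure tends to $1$, under the assumption
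$$\int_{\mathbb T^{d+1}}(\partial_{z_1}f)(\varphi,x,0)\,d\varphi\,dx\neq0 . \tag{1.2}$$
(The hypothesis is printed there with $\partial_{\bar z_1}$, but (1.2) is what the proof uses.) This condition splits the double eigenvalues. It excludes, for example, every $f$ that does not depend on $u_x$. The proof also needs all $d$ components of $\omega$ as parameters, unlike [BBM, FP].

On $\mathbb T^n$, semilinear equations are treated in [EK, BB]. For unbounded perturbations there are periodic response solutions [YY1], and quasi-periodic solutions of autonomous translation-invariant equations with at most $n$ frequencies [YY2].

Our strategy has three parts.

**Nash–Moser scheme.** At each approximate solution we regularize the linearized operator as in [F], stopping at a bounded remainder. Each Newton step is accompanied by a single step of block-diagonalization.

**Inversion of the linearized operator.** We impose no non-resonance condition between the modes $j$ and $-j$. The normal form consists of Hermitian $2\times2$ blocks that *depend on $\varphi$*, which is enough for stability. Angle-dependent normal forms with scalar entries occur in [K, LY]. Our homological equations are matrix-valued. We solve them by Galerkin truncation, and we use Eliasson's almost reducibility [E] to turn $L^2$ bounds on their solutions into analytic bounds.

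**Measure estimates.** The remaining small divisors are eigenvalues of self-adjoint matrices that are monotone along rays. The eigenvalue variation argument of [BB] then applies.

We assume only the Hamiltonian structure.

**Hypothesis 1.1.** There is a real function $G(\varphi,x,z_0,z_1)$ of class $C^{q+1}$ such that $f=\partial_{\bar z_0}G-\frac d{dx}\partial_{\bar z_1}G$, evaluated at $(z_0,z_1)=(u,u_x)$. Here $\partial_{\bar z}=\partial_{\operatorname{Re}z}+i\partial_{\operatorname{Im}z}$.

Frequencies and Fourier indices are measured in the maximum norm. Put
$$\mathcal A=\{\tfrac12\le|\omega|\le\tfrac32\}\supset\Lambda,\qquad D_\gamma=\{\omega\in\mathcal A:\ |\omega\cdot\ell|\ge\gamma|\ell|^{-\tau}\ \ \forall\ell\in\mathbb Z^d\setminus\{0\}\}.$$

**Theorem 1.** *Let $d\ge1$, $\tau>d-1$ and $s\in\mathbb N$. There is $q=q(d,\tau,s)$ with the following property. Assume Hypothesis 1.1, and let $m\in\mathbb R$ satisfy*
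$$2m\notin\{j^2+k^2:\ j,k\in\mathbb Z\}. \tag{1.3}$$
*Then there is $C>0$ such that, whenever $0<C\varepsilon\le\gamma\le1$, there are a compact set $\mathcal C\subset D_\gamma$ and a Lipschitz map $u:\mathcal A\to H^s(\mathbb T^{d+1})$ as follows.*

1. *For $\omega\in\mathcal C$, $u(\omega)$ solves (1.1). Moreover $\sup\|u\|_{H^s}+\gamma\operatorname{Lip}u\le C\varepsilon/\gamma$.*
2. *We have $|\mathcal A\setminus\mathcal C|\le C\gamma$, and for every $\bar\omega$ with $|\bar\omega|=1$,*
$$|\{\lambda>0:\ \lambda\bar\omega\in D_\gamma\setminus\mathcal C\}|\le C\gamma .$$
3. *For $\omega\in\mathcal C$, every solution of the equation linearized at $u(\varphi_0+\omega t,x)$ satisfies*
$$\|h(t)\|_{H^p}\le(1+C\varepsilon/\gamma)\|h(0)\|_{H^p},\qquad t\in\mathbb R,\quad p=0,\dots,s .$$
4. *For almost every $\omega\in\mathcal C$, the complexified linearized equation is reducible. A strongly continuous quasi-periodic family of isomorphisms of $H^p$ conjugates it to a constant diagonal system with imaginary spectrum.*

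Taking $\gamma=\sqrt\varepsilon$ gives the conclusions of [F] without (1.2), and also along each Diophantine direction. Taking $\gamma=C\varepsilon$ gives an excluded set of measure $O(\varepsilon)$.

**Proposition 2 (Sharpness).** *If (1.3) fails, there is a linear $f$ satisfying Hypothesis 1.1 and (1.2) for which the equation is exponentially unstable for all $\omega$ and all $\varepsilon>0$. For every $m$, instability can occur on a set of frequencies of measure $\ge c\varepsilon$. For every $m$, the bound $\|u\|\le C\varepsilon/\gamma$ can require excluding a set of measure $\ge c\gamma$.*

Thus (1.3) is also needed in [F], where only $m>0$ is assumed. The restriction to one space dimension is essential as well. Call $\omega$ Diophantine if it lies in $D_\gamma$ for some $\gamma,\tau>0$.

**Theorem 3.** *Let $d,n\ge2$. There are $A\in C^\infty(\mathbb T^d\times\mathbb T^n;\mathbb R^n)$ with $\operatorname{div}_xA=0$ and $g\in C^\infty(\mathbb T^d\times\mathbb T^n;\mathbb C)$ such that the Hamiltonian equation*
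$$i\omega\cdot\partial_\varphi u=\Delta u+mu+\varepsilon(2iA\cdot\nabla u+g) \tag{1.4}$$
*has no solution in $L^2(\mathbb T^{d+n})$, for every $\varepsilon\in(0,1]$, every $m\in\mathbb R$ and every Diophantine $\omega\in\Lambda$.*

The obstruction is a line bundle with non-zero Chern number over the torus of angles. This mechanism is known for driven two-level systems [MRH, CMC], for bundle cocycles [Az], and for Heisenberg nilflows, whose invariant distributions [FF] are the model for our test functions. We show that it occurs at arbitrarily high spatial frequencies in a fixed Schrödinger equation.

We do not decide the case $d=1$, $n\ge2$, nor whether Theorem 3 holds with analytic coefficients. Item 4 of Theorem 1 is not claimed along a prescribed direction.

## 2. Functional setting and scheme of the proof

Enlarging $\tau$ enlarges $D_\gamma$, so we may assume that $\tau\ge2d+3$ is an integer.

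### 2.1 Scale of Sobolev spaces

Unless we say "pointwise", the norm of a family depending on $\omega\in O\subset D_\gamma$ is its supremum plus $\gamma$ times its Lipschitz constant. With this convention $\|\cdot\|_r$ is the norm of $H^r(\mathbb T^{d+1})$. Let $s_0=d+2$. Let $\Pi_K$ be the truncation to frequencies of size at most $K$, and $\Pi_K^\perp=I-\Pi_K$.

We use the following standard estimates for integers $r\ge s_0$; see [BBM, Appendix].

- $\|uv\|_r\lesssim\|u\|_r\|v\|_{s_0}+\|u\|_{s_0}\|v\|_r$.
- $\|F(\cdot,u)\|_r\lesssim1+\|u\|_r$ if $F\in C^{r+2}$ and $\|u\|_{s_0}\le1$.
- If $\|p\|_{2s_0+1}$ is small, then $\mathrm{id}+p$ has an inverse $\mathrm{id}+\tilde p$ with $\|\tilde p\|_r\lesssim\|p\|_{r+s_0+1}$. Moreover $\|u\circ(\mathrm{id}+p)\|_r\lesssim\|u\|_{r+1}+\|p\|_{r+s_0}\|u\|_{s_0}$.
- $\|(\omega\cdot\partial_\varphi)^{-1}u\|_r\lesssim\gamma^{-1}\|u\|_{r+2\tau+1}$ if $u$ has zero mean in $\varphi$.

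### 2.2 Hamiltonian structure

Identify $\mathbb C$ with $\mathbb R^2$, and let $J$ be multiplication by $i$. By Hypothesis 1.1, $L(u)=d\mathcal F(u)$ is symmetric on $L^2(\mathbb T^{d+1};\mathbb R^2)$. A symmetric operator that differs from $J\omega\cdot\partial_\varphi$ by a second order differential operator in $x$ has the form
$$J\omega\cdot\partial_\varphi-\partial_xP\partial_x+J(a_1\partial_x+\tfrac12\partial_xa_1)-m+Q, \tag{2.1}$$
where $P,Q$ are symmetric matrix functions and $a_1$ is a real function. For $L(u)$, the coefficients $P-I$, $a_1$, $Q$ are $\varepsilon$ times regular functions of $(\varphi,x,u,u_x,u_{xx})$.

**Proposition 4 (Regularization).** *There is $\sigma=\sigma(d,\tau)\ge2$ such that for each $S$ the following holds if $q$ is large and $\varepsilon/\gamma$ is small. For $u\in H^{S+\sigma}$ with $\|u\|_{s_0+\sigma}\le1$, there are an invertible operator $W$, real numbers $m_2,c$ and a symmetric matrix function $Q$ such that*
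$$m_2^{-1}W^TL(u)W=J(\nu\cdot\partial_\varphi+c\,\partial_x)-\partial_{xx}-m+Q,\qquad \nu=\omega/m_2. \tag{2.2}$$
*For $s_0\le r\le S$ and $X\in\{W^{\pm1},(W^T)^{\pm1}\}$,*
$$|m_2-1|+|c|\lesssim\varepsilon,\qquad\|Q\|_r\lesssim\varepsilon(1+\|u\|_{r+\sigma}),\qquad \|Xh\|_r\lesssim\|h\|_{r+\sigma}+\|u\|_{r+\sigma}\|h\|_{s_0+\sigma}. \tag{2.3}$$
*For two such functions $u,u'$,*
$$|m_2-m_2'|+|c-c'|+\|Q-Q'\|_{s_0}\lesssim\varepsilon\|u-u'\|_{s_0+\sigma}. \tag{2.4}$$

We complexify, use the coordinates $(h,\bar h)$, and multiply (2.2) by $E=\operatorname{diag}(1,-1)$. The result is $\mathcal D+V$, where
$$\mathcal D=i\nu\cdot\partial_\varphi+ic\,\partial_x+E(-\partial_{xx}-m)$$
and $V=V(u)$ is a multiplication operator with the same bounds as $Q$. It satisfies $V^\#=V$, where $R^\#:=ER^*E$.

The space $L^2(\mathbb T;\mathbb C^2)$ is the sum of blocks $a=(\pm,j)$, $j\ge0$. The block $a$ is spanned by $e^{ijx}$ and $e^{-ijx}$ in the component $\pm$. Put $j_a=j$ and $\Omega_a=\pm(j^2-m)$. We add an auxiliary one-dimensional block $o$, with $j_o=\Omega_o=0$, in order to treat vectors as matrices. By (1.3),
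$$\delta_{ab}:=\Omega_a-\Omega_b\quad\text{satisfies}\quad|\delta_{ab}|\gtrsim1+j_a+j_b\qquad(a\ne b). \tag{2.5}$$

### 2.3 Analytic norms

For a matrix function of $\varphi$, let $|X|_K=\sum_\ell e^{|\ell|/K}\|\hat X(\ell)\|$. For operators $R(\varphi)$ and functions $w(\varphi,x)$, set
$$|R|_K=\max\Big\{\sup_a\sum_b,\ \sup_b\sum_a\Big\}\,e^{|j_a-j_b|/K}|R_{ab}|_K,\qquad |w|_K=\sum_ae^{j_a/K}|w_a|_K .$$
The Lipschitz convention is applied to each block. Also put $|R|'_K=|\langle D\rangle R|_K+|R\langle D\rangle|_K$, where $\langle D\rangle=1+j_a$ on the block $a$.

These norms are submultiplicative and decrease with $K$. We have $\|w\|_r\lesssim K^r|w|_K$. By Schur's test, the norm of $R$ in $C^1(\mathbb T^d;\mathcal B(H^p))$ is $\lesssim K^{p+1}|R|_K$. A trigonometric polynomial $w$ of degree at most $K$ satisfies $|w|_K\lesssim\|w\|_{s_0}$, both as a function and as a multiplication operator.

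We write $[R]=\bigoplus_aR_{aa}(\varphi)$, without averaging in $\varphi$. If $R^\#=R$, the blocks of $[R]$ are Hermitian.

### 2.4 Scheme of the proof

The letter $\mu$ denotes exponents depending only on $d$ and $\tau$; finitely many occur. Fix an integer $\kappa$ larger than each $2\mu+2$ and than $s+s_0+\sigma+\tau+3$. Set
$$S=66\kappa,\qquad K_n=K_0^{(3/2)^n},\qquad M_n=K_n^{5/6},\qquad\eta=C_0K_0^{7\kappa}\varepsilon .$$
Implicit constants do not depend on $K_0,n,\varepsilon,\gamma$. We choose $C_0$ large, then $K_0$ large, and finally require $\eta/\gamma$ to be small. We take $q$ large enough for Proposition 4 and for the estimates of §2.1 with $r\le S+\sigma$.

**Proposition 5 (Iteration).** *There are compact sets $D_\gamma=O_0\supset O_1\supset\cdots$ and, on $O_n$, Lipschitz families $u_n$, $R_n=R_n^\#$ and $\Psi_{n-1}=-\Psi_{n-1}^\#$ with the following properties. (Statements involving the index $n-1$ are void for $n=0$.)*

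**(S1)** *$u_0=0$, $u_n$ is a trigonometric polynomial of degree at most $M_n$, and*
$$\|\mathcal F(u_n)\|_{s_0}\le\eta K_n^{-7\kappa},\qquad\|u_n-u_{n-1}\|_\kappa\le\eta\gamma^{-1}K_{n-1}^{-\kappa}.$$

**(S2)** *Let $\Phi_n=e^{\Psi_0}\cdots e^{\Psi_{n-1}}$, $Z_n=\sum_{k<n}[R_k]$ and $\mathcal D_n=\mathcal D(u_n)$. Then*
$$\Phi_n^{-1}\big(\mathcal D_n+\Pi_{K_n}V(u_n)\big)\Phi_n=\mathcal D_n+Z_n+R_n,$$
$$|R_n|_{K_n}\le\eta K_n^{-4\kappa},\qquad|\Psi_{n-1}|'_{32K_{n-1}}\le\eta\gamma^{-1}K_{n-1}^{-3\kappa}.$$

The sets are defined as follows. Write the restriction of $\mathcal D_n+Z_n$ to the block $a$ as $i\nu\cdot\partial_\varphi+H_a(\varphi)$, and put $H_o=0$. The operator
$$T_{ab}X=i\nu\cdot\partial_\varphi X+H_aX-XH_b$$
is self-adjoint on matrix-valued $L^2(\mathbb T^d)$, with the Hilbert–Schmidt product. Let $N=K_{n+1}$, and let $T_{ab}^N$ be the compression of $T_{ab}$ to the modes $|\ell|\le N$. Then
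$$O_{n+1}=\big\{\omega\in O_n:\ \operatorname{dist}(0,\operatorname{spec}T^N_{ab})\ge\gamma|\delta_{ab}|N^{-\tau}\ \text{ for all }a\ne b\big\}. \tag{2.6}$$

**Proposition 6 (Measure estimates).** *For every $\bar\omega$ with $|\bar\omega|=1$, we have $|\{\lambda>0:\lambda\bar\omega\in O_n\setminus O_{n+1}\}|\lesssim\gamma K_{n+1}^{-1}$.*

On $\mathcal C=\bigcap_nO_n$, the functions $u_n$ converge in $H^\kappa$ to some $u$, and $Z_n$ converges uniformly to some $Z$.

**Proposition 7 (Reducibility).** *For almost every $\omega\in\mathcal C$, every block of $\mathcal D(u)+Z$ is conjugate to $i\nu\cdot\partial_\varphi$ plus a constant real diagonal matrix, by a unitary matrix $B_a\in C^1(\mathbb T^d)$.*

### 2.5 Proof of Theorem 1

By (S1), $\mathcal F(u)=0$ on $\mathcal C$ and $\|u\|_\kappa\lesssim\eta/\gamma$. Extend $u$ to $\mathcal A$ by Kirszbraun's theorem, followed by projection onto a ball. This proves item 1. Item 2 follows from Proposition 6, integration in polar coordinates, and the bound $|\mathcal A\setminus D_\gamma|\lesssim\gamma$.

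By (S2), $\Phi_n^{\pm1}$ converges in $C^1(\mathbb T^d;\mathcal B(H^p))$ for $p\le s+2$, and the limit is $\Phi^{\pm1}=I+O(\eta/\gamma)$. Since $R_n\to0$, we get $\Phi^{-1}(\mathcal D+V)\Phi=\mathcal D+Z$ at $u$.

In Section 3, $W$ is constructed as a product $W_1\cdots W_5$. The factor $W_3$ is the time change $t\mapsto t+\alpha(\varphi_0+\omega t)$. The other factors are $\varphi$-dependent symplectic maps which, together with their inverses, have norm $1+O(\varepsilon)$ on $H^p(\mathbb T)$. Hence the solutions of the linearized equation are
$$h(t)=U(\varphi_0+\omega t)\,v\big(m_2(t+\alpha(\varphi_0+\omega t))\big),\qquad i\dot v_a+H_a(\varphi_0+\nu t)v_a=0,$$
where
$$U(\varphi)=(W_1W_2)(\varphi)\,(W_4W_5\Phi)(\varphi+\omega\alpha(\varphi)).$$
Each $H_a$ is Hermitian, so each $|v_a|$ is constant in time. This proves item 3.

For item 4, the operator $B=\bigoplus B_a$ of Proposition 7 is unitary on every $H^p$ and strongly continuous in $\varphi$. It gives $v(t)=B(\varphi_0+\nu t)e^{it\Gamma}v_0$, with $\Gamma$ real and diagonal. Therefore $h(t)=\tilde U(\varphi_0+\omega t)e^{im_2t\Gamma}v_0$, where $\tilde U=U\,B(\varphi+\omega\alpha)\,e^{im_2\alpha\Gamma}$. ∎

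## 3. Regularization of the linearized operator

We prove Proposition 4. The five transformations are the first five of [F, Section 3], written in real coordinates. Each acts by $L\mapsto W_i^TLW_i$. This preserves symmetry and the term $J\omega\cdot\partial_\varphi$, and hence the form (2.1). We therefore only follow $P$ and $a_1$. Brackets denote averages.

**Step 1. Diagonalization of the second order coefficient.** Let $W_1=(\det P)^{1/4}P^{-1/2}$. Its determinant is $1$, so $W_1^TJW_1=J$. The new leading coefficient is the scalar $p=(\det P)^{1/2}$.

**Step 2. Change of the space variable.** Put
$$p_1(\varphi)=\langle p^{-1/2}\rangle_x^{-2},\qquad\beta=\partial_x^{-1}\big((p_1/p)^{1/2}-1\big).$$
The operator $W_2h=(1+\beta_x)^{1/2}h(\varphi,x+\beta)$ is orthogonal. It replaces $p$ by $p(1+\beta_x)^2=p_1$.

**Step 3. Time reparametrization.** Put $m_2=\langle p_1\rangle$, $\alpha=(\omega\cdot\partial_\varphi)^{-1}(p_1/m_2-1)$ and $W_3h=h(\varphi+\omega\alpha,x)$. With $\varrho=W_3^{-1}(p_1/m_2)$ we have
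$$W_3^{-1}\,\omega\cdot\partial_\varphi\,W_3=\varrho\,\omega\cdot\partial_\varphi,\qquad W_3^T=\varrho^{-1}W_3^{-1}.$$
Thus $J\omega\cdot\partial_\varphi$ is unchanged. The other coefficients are multiplied by $m_2/p_1=1+O(\varepsilon)$ and composed with the inverse diffeomorphism. The leading coefficient becomes $m_2$.

**Step 4. Translation.** Put $m_1=\langle a_1\rangle$, $\beta_1=(\omega\cdot\partial_\varphi)^{-1}(m_1-\langle a_1\rangle_x)$ and $W_4h=h(\varphi,x+\beta_1)$. The new first order coefficient is $a_1(\varphi,x-\beta_1)+m_1-\langle a_1\rangle_x$. Its $x$-average is $m_1$.

**Step 5. Gauge transformation.** Let $W_5=e^{J\vartheta}$ with $\vartheta=(2m_2)^{-1}\partial_x^{-1}(a_1-m_1)$. The first order coefficient becomes $a_1-2m_2\vartheta_x=m_1$.

Dividing by $m_2$ and absorbing $m-m/m_2$ into $Q$ gives (2.2), with $c=m_1/m_2$.

It remains to check the estimates. Say that a function of $u$ has *size* $\theta$ if, for some $\sigma$ independent of $r$, two conditions hold: its $r$-norm is $\lesssim\theta(1+\|u\|_{r+\sigma})$, and its differential in the direction $h$ has $r$-norm $\lesssim\theta(\|h\|_{r+\sigma}+\|u\|_{r+\sigma}\|h\|_{s_0+\sigma})$.

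By §2.1, size $\varepsilon$ is preserved by products, derivatives, $\partial_x^{-1}$, averages, and smooth functions vanishing at $0$. It is also preserved by composition with $(\mathrm{id}+p)^{\pm1}$ when $p$ has size $\varepsilon/\gamma$. For the differentials one uses
$$d\big(a\circ(\mathrm{id}+p)\big)=(da+\nabla a\cdot dp)\circ(\mathrm{id}+p),\qquad d\tilde p=-\big((I+\nabla p)^{-1}dp\big)\circ(\mathrm{id}+\tilde p).$$

The functions $\alpha$ and $\beta_1$ have size $\varepsilon/\gamma$. They enter the new coefficients only through compositions and through $\omega\cdot\partial_\varphi\alpha$ and $\omega\cdot\partial_\varphi\beta_1$, which have size $\varepsilon$. So $P-I$, $a_1$ and $Q$ have size $\varepsilon$ after every step. This gives (2.4) and the first two bounds in (2.3). The last bound follows from §2.1, applied to each factor. ∎

## 4. Reduction to block-diagonal form

### 4.1 Almost reducibility of one block

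The following lemma is Eliasson's argument [E] for $U(2)$. The frequency is fixed, and all norms are pointwise.

**Lemma 8.** *Suppose that $|\nu\cdot\ell|\ge\frac\gamma2|\ell|^{-\tau}$ for $\ell\ne0$. Let $H^0$ be a constant Hermitian matrix of size at most $2$. Let $Z^{(k)}(\varphi)$ be Hermitian, with $|Z^{(k)}|_{K_k}\le\gamma K_k^{-4\kappa}$. Then for each $k$ there are a unitary $B_k(\varphi)$ and a constant real diagonal $\Gamma_k$ such that*
$$B_k^{-1}\Big(i\nu\cdot\partial_\varphi+H^0+\sum_{l\le k}Z^{(l)}\Big)B_k=i\nu\cdot\partial_\varphi+\Gamma_k+\mathcal E_k,$$
$$|B_k^{\pm1}|_{K_k}\le4^k\le K_k,\qquad|\mathcal E_k|_{K_k}\le\gamma K_k^{-3\kappa}.$$

*Proof.* Let $B_0$ be a constant matrix that diagonalizes $H^0$. Given the step $k$, put $K=K_k$, $N=K_{k+1}$ and $\theta_k=\frac\gamma4(2N)^{-\tau}$.

Call $(\ell,p,p')$, with $|\ell|\le N$, *resonant* if
$$|-\nu\cdot\ell+\Gamma_{k,p}-\Gamma_{k,p'}|<\theta_k .$$
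For $p=p'$ this forces $\ell=0$. For $(p,p')=(1,2)$ it holds for at most one $\ell=\ell_*$, by the Diophantine condition. In that case $(-\ell_*,2,1)$ is also resonant, and we say that *step $k$ has a resonance*.

Let $\mathcal E^{\rm r}$ and $\mathcal E^{\rm nr}$ be the resonant and non-resonant parts of $\Pi_N\mathcal E_k$. Solve $[i\nu\cdot\partial_\varphi+\Gamma_k,Y_k]=-\mathcal E^{\rm nr}$ entry by entry. Then $Y_k$ is anti-Hermitian and $|Y_k|_K\lesssim N^\tau K^{-3\kappa}$. Conjugation by $e^{Y_k}$ gives $i\nu\cdot\partial_\varphi+\Gamma_k+\mathcal E^{\rm r}+\mathcal E'$, where
$$|\mathcal E'|_N\lesssim\gamma N^\tau K^{-6\kappa}+\gamma e^{-N/K}.$$

If there is a resonance, conjugate by $\Theta_k=\operatorname{diag}(e^{i\ell_*\cdot\varphi},1)$, which makes $\mathcal E^{\rm r}$ constant. Then diagonalize the constant part by a constant unitary matrix $C_k$. If there is no resonance, take $\Theta_k=C_k=I$.

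Set $B_{k+1}=B_ke^{Y_k}\Theta_kC_k$. Since $|\Theta_k^{\pm1}|_N\le1+e$, the bound on $B_{k+1}^{\pm1}$ holds. The new error is at most $16|\mathcal E'|_N+N^2|Z^{(k+1)}|_N\le\gamma N^{-3\kappa}$. ∎

### 4.2 The homological equation

For $n=0$, Proposition 5 holds with $R_0=\Pi_{K_0}V(0)$. Assume that it holds up to the index $n$, and write $K=K_n$ and $N=K_{n+1}=K^{3/2}$.

**Lemma 9.** *Let $a\ne b$, let $r$ be a matrix function, and put $X=(T_{ab}^N)^{-1}\Pi_Nr$. On $O_{n+1}$,*
$$|X|_{32K}\lesssim\frac{K^\mu}{\gamma|\delta_{ab}|}|r|_K,\qquad|T_{ab}X-r|_N\le K^{-4\kappa}|r|_K .$$

*Proof.* Drop the indices $a,b$, and put $\rho=\gamma|\delta|N^{-\tau}$. We first prove the pointwise estimate
$$|(T^N)^{-1}\Pi_Nr|_{4L}\lesssim K^4\rho^{-1}|r|_L\qquad(K\le L\le8K). \tag{4.1}$$

Apply Lemma 8 to $H_a$ and $H_b$, with $Z^{(k)}$ the blocks of $[R_k]$ for $k<n$ and $Z^{(n)}=0$. Call the resulting matrices $B_a$ and $B_b$. The map $\mathcal UX=B_aXB_b^{-1}$ is unitary on $L^2$, and $\mathcal U^{\pm1}$ has norm at most $K^2$ for $|\cdot|_L$. Moreover
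$$\mathcal U^{-1}T\mathcal U=T^0+\mathcal E .$$
Here $T^0$ is diagonal in the basis $e^{i\ell\cdot\varphi}e_{pp'}$, where $e_{pp'}$ are the matrix units. The operator $\mathcal E$ has norm $\lesssim\gamma K^{-3\kappa}\ll\rho$, both on $L^2$ and for $|\cdot|_L$. Note also that $\Pi_NT\Pi_N^\perp$ involves only $Z_n$, so its norm on $L^2$ is $\lesssim\gamma$.

Let $t$ be the eigenvalue of $T^0$ on $e^{i\ell\cdot\varphi}e_{pp'}$, where $|\ell|\le N/2$. The unit vector $X'=\mathcal U(e^{i\ell\cdot\varphi}e_{pp'})$ satisfies $\|\Pi_N^\perp X'\|_{L^2}\lesssim K^2e^{-N/2K}$. Applying (2.6) to $\Pi_NX'$ gives
$$\rho/2\le\|T^N\Pi_NX'\|_{L^2}\le|t|+C\gamma K^{-3\kappa}+C\gamma K^2e^{-N/2K}.$$
Hence $|t|\ge\rho/4$.

By a Neumann series, there is therefore $y=\Pi_{N/2}y$ with
$$\Pi_{N/2}\big((T^0+\mathcal E)y-\mathcal U^{-1}r\big)=0,\qquad|y|_L\lesssim K^2\rho^{-1}|r|_L .$$
The function $\tilde X=\mathcal Uy$ satisfies $|\tilde X|_L\lesssim K^4\rho^{-1}|r|_L$, and
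$$T\tilde X-r=\mathcal U\,\Pi_{N/2}^\perp(\mathcal Ey-\mathcal U^{-1}r).$$
It follows that
$$\|T^N\Pi_N\tilde X-\Pi_Nr\|_{L^2}\lesssim K^\mu e^{-N/2L}|r|_L .$$
By (2.6), $\|X-\Pi_N\tilde X\|_{L^2}\lesssim\rho^{-1}K^\mu e^{-N/2L}|r|_L$. This difference has degree at most $N$, so passing to the norm $|\cdot|_{4L}$ costs a factor $\lesssim N^{d/2}e^{N/4L}$. Since $N/L\ge\sqrt K/8$, we obtain (4.1).

For the Lipschitz bound, let $\Delta$ denote the difference between the values at $\omega,\omega'\in O_{n+1}$. Then
$$T^N(\omega)\Delta X=\Pi_N\big(\Delta r-(\Delta T)X(\omega')\big).$$
By (2.3), (2.5), (S2) and Cauchy's estimate,
$$|(\Delta T)X(\omega')|_{8K}\lesssim K|\delta|\,|\omega-\omega'|\,|X(\omega')|_{4K}.$$
Using (4.1) with $L=K$ and then with $L=8K$ proves the first claim. In particular, we never need any regularity of $B_a$ in $\omega$.

Finally, $TX-r=\Pi_N^\perp\big((Z_n)_{aa}X-X(Z_n)_{bb}-r\big)$. Its norm $|\cdot|_N$ is $\lesssim K^\mu e^{-N/32K}|r|_K$, which proves the second claim. ∎

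### 4.3 KAM step

Define $\Psi=\Psi_n$ by $\Psi_{aa}=0$ and $\Psi_{ab}=-(T_{ab}^N)^{-1}\Pi_N(R_n)_{ab}$ for $a\ne b$. Since $(T_{ab}X)^*=-T_{ba}X^*$ and $R_n^\#=R_n$, we have $\Psi^\#=-\Psi$. Lemma 9 and (2.5) give
$$|\Psi|'_{32K}\lesssim\eta\gamma^{-1}K^{\mu-4\kappa},$$
which is the bound in (S2). They also give
$$Y:=[\mathcal D_n+Z_n,\Psi]=[R_n]-R_n+R',\qquad|R'|_N\le\eta K^{-8\kappa}.$$
Now
$$e^{-\Psi}(\mathcal D_n+Z_n+R_n)e^\Psi=\mathcal D_n+Z_n+\int_0^1e^{-t\Psi}Ye^{t\Psi}dt+e^{-\Psi}R_ne^\Psi .$$
Therefore
$$\Phi_{n+1}^{-1}\big(\mathcal D_n+\Pi_KV(u_n)\big)\Phi_{n+1}=\mathcal D_n+Z_{n+1}+R'',\qquad|R''|_N\lesssim\eta K^{\mu-8\kappa}. \tag{4.2}$$
Summing the bounds on the $\Psi_k$, we also get
$$|\Phi_n^{\pm1}|_K\le2,\qquad|\Phi_{n+1}^{\pm1}-I|'_{32K}\le1. \tag{4.3}$$

## 5. Inversion of the linearized operator

We now construct $u_{n+1}$ and finish the proof of Proposition 5. Write $F=\mathcal F(u_n)$, $V=V(u_n)$, $\Phi=\Phi_n$ and $M=M_n$.

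**High norms.** By (S1), $\|u_n\|_{s_0+\sigma}\le1$, and hence $\|u_n\|_{S+\sigma}\le M^S$. Estimate $\Pi_MF$ by (S1), and use $\Pi_M^\perp F=-\varepsilon\Pi_M^\perp f$. This gives $\|F\|_r\lesssim\eta M^{r+2}$ for $s_0\le r\le S+\sigma$.

Let $g=-m_2^{-1}EW^TF$, in complex coordinates. Then $\|g\|_S+\|V\|_S\lesssim\eta K^\mu M^S$ by (2.3). Since $M/K=K^{-1/6}$ and $S=66\kappa$,
$$\|\Pi_K^\perp g\|_{s_0+\sigma}+\|\Pi_K^\perp V\|_{s_0+\sigma}\lesssim\eta K^{\mu-11\kappa}. \tag{5.1}$$
In the same way, $\|\Pi_K^\perp F\|_{s_0+\sigma}\lesssim\eta K^{\mu-11\kappa}$. With (S1), this yields $|\Pi_Kg|_K\lesssim\eta K^{\mu-7\kappa}$.

**The approximate inverse.** Apply Lemma 9 to the pairs $(a,o)$, with right-hand side $\Phi^{-1}\Pi_Kg$. We obtain $w$ with
$$|w|_{32K}\lesssim\eta\gamma^{-1}K^{\mu-7\kappa},\qquad|(\mathcal D_n+Z_n)w-\Phi^{-1}\Pi_Kg|_N\lesssim\eta K^{\mu-11\kappa}.$$
By (S2),
$$(\mathcal D_n+V)\Phi w-g=\Phi\big((\mathcal D_n+Z_n)w-\Phi^{-1}\Pi_Kg\big)+\Phi R_nw+(\Pi_K^\perp V)\Phi w-\Pi_K^\perp g .$$
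Each term on the right has $(s_0+\sigma)$-norm $\lesssim\eta K^{\mu-11\kappa}$.

Let $\tilde h$ be the real part of $W\Phi w$ in $\mathbb R^2\otimes\mathbb C$. The operator $L=L(u_n)$ is real, so (2.2) and (2.3) give
$$\|L\tilde h+F\|_{s_0}\lesssim\eta K^{\mu-11\kappa},\qquad\|\tilde h\|_{s_0}\lesssim\eta\gamma^{-1}K^{\mu-7\kappa},\qquad\|\tilde h\|_S\lesssim K^{\mu+S}. \tag{5.2}$$

**The Newton step.** Put $\Pi=\Pi_{M_{n+1}}$, $h=\Pi\tilde h$ and $u_{n+1}=u_n+h$. Since $M_{n+1}=K^{5/4}$, we have
$$\|h\|_\kappa\le K^{5\kappa/4}\|h\|_{s_0}\le\eta\gamma^{-1}K^{-\kappa}.$$
Let $f'$ be the differential of the nonlinearity at $u_n$. Then
$$F+Lh=\Pi(F+L\tilde h)+\Pi^\perp F+\varepsilon\big(f'\Pi^\perp\tilde h-\Pi^\perp f'\tilde h\big).$$
The first two terms are $\lesssim\eta K^{\mu-11\kappa}$ in $H^{s_0}$. By (5.2), the last is $\lesssim\varepsilon K^\mu(K/M_{n+1})^S=\varepsilon K^{\mu-S/4}$. The Taylor remainder is $\lesssim\varepsilon\|h\|_{s_0+2}^2\lesssim\varepsilon K^{\mu-14\kappa}$. Hence
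$$\|\mathcal F(u_{n+1})\|_{s_0}\le C\eta K^{\mu-11\kappa}\le\eta N^{-7\kappa},$$
and (S1) holds at the index $n+1$.

**The new remainder.** We have $\mathcal D_{n+1}-\mathcal D_n=i\Delta\nu\cdot\partial_\varphi+i\Delta c\,\partial_x$, where $\Delta$ now denotes the change from $u_n$ to $u_{n+1}$. By (4.2), the identity in (S2) holds with
$$R_{n+1}=R''+\Phi_{n+1}^{-1}\Big(i\Delta\nu\cdot(\partial_\varphi\Phi_{n+1})+i\Delta c\,[\partial_x,\Phi_{n+1}]+\big(\Pi_NV(u_{n+1})-\Pi_KV(u_n)\big)\Phi_{n+1}\Big).$$
By (4.3), $|\partial_\varphi\Phi_{n+1}|_N\lesssim K$ and $|[\partial_x,\Phi_{n+1}]|_N\lesssim1$. So (2.4), (5.1) and (5.2) give
$$|R_{n+1}|_N\le C\eta K^{\mu-7\kappa}\le\eta N^{-4\kappa}.$$
Finally, $\Phi_{n+1}^\#=\Phi_{n+1}^{-1}$, which implies $R_{n+1}^\#=R_{n+1}$. This proves Proposition 5. ∎

## 6. Measure estimates

**Proof of Proposition 6.** Let $\omega=\lambda\bar\omega\in O_n$, $N=K_{n+1}$ and $t=m_2/\lambda$. For $a\ne b$,
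$$tT_{ab}^N=i\bar\omega\cdot\partial_\varphi+t(\delta_{ab}+Y),$$
where $Y$ is self-adjoint. Its weighted Lipschitz operator norm is $\lesssim\eta(1+j_a+j_b)\lesssim\eta|\delta_{ab}|$.

If $|\delta_{ab}|\ge CN$, the spectrum of $T^N_{ab}$ is at distance at least $|\delta_{ab}|/2$ from $0$, and nothing is removed. By (2.5), this leaves $O(N^2)$ pairs $(a,b)$.

Let $\lambda<\lambda'$ correspond to points of $O_n$. Since $\eta/\gamma$ is small, $t(\lambda)-t(\lambda')\gtrsim\lambda'-\lambda$, and
$$\operatorname{sign}(\delta_{ab})\big(tT_{ab}^N(\lambda)-tT_{ab}^N(\lambda')\big)\gtrsim|\delta_{ab}|(\lambda'-\lambda)$$
as quadratic forms. By the min-max principle, each of the $O(N^d)$ ordered eigenvalues satisfies the same inequality. Each of them therefore violates (2.6) on a set of $\lambda$ of diameter $\lesssim\gamma N^{-\tau}$. The total measure is $\lesssim\gamma N^{d+2-\tau}\le\gamma N^{-1}$. ∎

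**Proof of Proposition 7.** Fix a two-dimensional block $a$. Apply Lemma 8 with the limiting values of $\nu$ and $c$, and with $Z^{(k)}=(R_k)_{aa}$ for all $k$.

Suppose that only finitely many steps have a resonance with $\ell_*\ne0$. Then $\Theta_k=I$ for all $k\ge k_0$, and the matrices $B_k(C_{k_0}\cdots C_{k-1})^{-1}$ converge in $C^1$. The limit conjugates the block to constant coefficients, and a constant unitary matrix diagonalizes it. For one-dimensional blocks this always applies.

It remains to show that this case occurs for almost every $\omega$. We may assume that $|\omega\cdot\ell|\ge\gamma'|\ell|^{-d}$ for some $\gamma'>0$. Suppose that step $k$ has a resonance with $\ell_*\ne0$, and that $k$ is large.

If step $k-1$ had a resonance, then $|\Gamma_{k,1}-\Gamma_{k,2}|\le2\theta_{k-1}$. This would give $|\nu\cdot\ell_*|\lesssim K_k^{-\tau}$, which is impossible because $|\ell_*|\le K_k^{3/2}$. So step $k-1$ has no resonance, and $\Gamma_k-\Gamma_{k-1}=O(\gamma K_{k-1}^{-3\kappa})$. Consequently
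$$|-\nu\cdot\ell_*+\Gamma_{k-1,1}-\Gamma_{k-1,2}|<2\theta_k<\theta_{k-1},$$
which forces $|\ell_*|>K_k$.

Let $T_{aa}$ be formed with the limiting block. The unit vector $X=B_{k-1}e^{i\ell_*\cdot\varphi}e_{12}B_{k-1}^{-1}$ satisfies $\|T_{aa}X\|_{L^2}\lesssim\theta_k$. Outside the box $|\ell-\ell_*|\le K_k/2$, its norm is $\lesssim K_{k-1}^2e^{-K_k/2K_{k-1}}$. So the compression of $T_{aa}$ to this box has an eigenvalue of size $O(\theta_k)$.

Choose $p$ with $|\ell_{*,p}|=|\ell_*|$. On the box, $\ell_p$ has constant sign and $|\ell_p|\ge|\ell|/3$, and also $|\ell_p|\ge K_k/2$. The Lipschitz constants of $m_2$ and $H_a$ are $O(\varepsilon/\gamma)$ and $O(1+j_a)$ respectively. Hence, for large $k$, the compression is monotone in $\omega_p$ on $\mathcal C$, with slope at least $1$ in absolute value.

By min-max and Fubini, the set of $\omega$ for which such a small eigenvalue exists has measure $\lesssim\theta_kK_k^d$. Summing over $\ell_*$ gives $O(K_{k+1}^{2d-\tau})$, which is summable in $k$. The Borel–Cantelli lemma and a countable union over $a$ finish the proof. ∎

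**Proof of Proposition 2.** If $2m=j^2+k^2$, take $f=e^{i(j+k)x}\bar u+itu_x$, with $t\ne0$ real and $|t(j+k)|<2$. The Fourier coefficients $y=(u_j,\bar u_k)$ satisfy
$$i\dot y=\begin{pmatrix}m-j^2-\varepsilon tj&\varepsilon\\-\varepsilon&k^2-m+\varepsilon tk\end{pmatrix}y .$$
The diagonal entries differ by less than $2\varepsilon$, so the eigenvalues are not real.

For arbitrary $m$, choose integers $j$ and $l\ge2$ with $|j^2-m-l|\le\frac12$. For $f=e^{2il\varphi_1}\bar u$, substitute $u=e^{il\varphi_1}v$. The same computation shows instability when $|l\omega_1-j^2+m|<\varepsilon$. For $f=e^{i(l\varphi_1+jx)}$, every solution has a Fourier coefficient of modulus $\varepsilon/|l\omega_1-j^2+m|$. ∎

## 7. Non-existence in higher dimension

It suffices to prove Theorem 3 for $d=n=2$. In general, one takes $A$ and $g$ independent of the other variables and averages a solution over them. With $D=-i\nabla$, equation (1.4) reads
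$$\mathcal Ku=\varepsilon g,\qquad\mathcal K=i\omega\cdot\partial_\varphi+|D|^2+2\varepsilon A\cdot D-m .$$
The operator $\mathcal K$ is symmetric. In this section all norms are pointwise, and $|D|^2$ and $|e|^2$ are Euclidean.

For $R\in\mathbb N$, let $\mathcal P_R$ be the compact set of parameters $p=(\omega,\varepsilon,m)$ such that
$$\omega\in\Lambda,\qquad|\omega\cdot\ell|\ge R^{-1}|\ell|^{-R}\ \ (\ell\ne0),\qquad R^{-1}\le\varepsilon\le1,\qquad|m|\le R .$$

### 7.1 A line bundle

Call a function of $\varphi\in\mathbb R^2$ *twisted* if it is $2\pi$-periodic in $\varphi_2$ and
$$v(\varphi_1+2\pi,\varphi_2)=e^{9i\varphi_2}v(\varphi).$$
The operator $\nabla_\omega=i\omega\cdot\partial_\varphi+\frac9{2\pi}\omega_2\varphi_1$ preserves twisted functions. The number $9$ is chosen for the counting argument in §7.3.

Choose a smooth function $\vartheta(\varphi_1)$ equal to $0$ near $0$ and $2\pi$, and equal to $\pi/2$ near $\pi$. Put $v_0=(\cos\vartheta,\sin\vartheta)$ for $0\le\varphi_1\le\pi$, and $v_0=(e^{9i\varphi_2}\cos\vartheta,\sin\vartheta)$ for $\pi\le\varphi_1\le2\pi$. This extends to a smooth twisted unit vector in $\mathbb C^2$. The matrix
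$$\mathcal B=2v_0v_0^*-I=\begin{pmatrix}b&z\\\bar z&-b\end{pmatrix}$$
is smooth and periodic. Let $\mathcal V$ be the affine Fréchet space of smooth divergence-free real fields $A(\varphi,x)$ whose $x$-average is $(b(\varphi),0)$.

### 7.2 Quasimodes

**Lemma 10.** *Let $A^0\in\mathcal V$ be a trigonometric polynomial in $x$, and fix integers $R\ge1$ and $N\ge2$. For $P\in\mathbb N$, put $k=P^{R+3}$ and $T=k^N$. There are $A_P\in\mathcal V$, with $\|A_P-A^0\|_{C^R}\to0$ as $P\to\infty$, such that the following holds for large $P$. For each $p\in\mathcal P_R$ there is a linear map $\mathbb C^9\ni\xi\mapsto w_\xi\in C^\infty(\mathbb T^4)$ with*
$$\|\mathcal Kw_\xi\|_0\lesssim T^{-1/2}|\xi|,\qquad\|w_\xi\|_1\lesssim T^{3/2}|\xi|,\qquad\|\Pi_{k^3}w_\xi\|_0\gtrsim|\xi| .$$
*Here $\mathcal K$ is formed with $A_P$ and $p$, and the constants do not depend on $P$ or $p$.*

*Proof.* **Step 1. The perturbation.** Write $A^0=(b,0)+A'$. Choose an integer $r\ge2$ such that $e=(1,r)$ is parallel to no $x$-frequency of $A'$, and put $e^\perp=(-r,1)$. Define
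$$V(\varphi,\theta)=z\,e^{2i\theta}+\bar z\,e^{-2i\theta},\qquad A_P=A^0+\frac P{k|e|^2}\,V(\varphi,Pe\cdot x)\,e^\perp .$$
Then $A_P\in\mathcal V$ and $\|A_P-A^0\|_{C^R}\lesssim P^{-2}$.

Let $\zeta(\varphi,x)$ be the real solution of $e^\perp\cdot\nabla\zeta=-e^\perp\cdot A'$ that has the same set of $x$-frequencies as $A'$, or a subset of it. Put $\beta=e\cdot(\nabla\zeta+A')$. We look for quasimodes of the form
$$\psi=e^{i(ke^\perp\cdot x+\varepsilon\zeta)}\,v(\varphi,x,Pe\cdot x).$$
On $v(\varphi,x,\theta)$, the operator $D$ acts as $ke^\perp+D+\varepsilon\nabla\zeta+PeD_\theta$. Hence $\mathcal K$ acts as
$$E_*-\tfrac9{2\pi}\omega_2\varphi_1+kT_1+P^2T_2+PT_3+T_4,$$
where
$$E_*=|e|^2(k^2+P^2)-2\varepsilon krb+2\varepsilon P-m,$$
$$T_1=2e^\perp\cdot D,\qquad T_2=|e|^2(D_\theta^2-1),\qquad T_3=2\big[(e\cdot D+\varepsilon b+\varepsilon\beta)D_\theta+\varepsilon V-\varepsilon\big].$$
The operator $T_4-\nabla_\omega$ is a differential operator in $x$. Its coefficients are periodic in $\varphi$, trigonometric polynomials in $(x,\theta)$, and polynomial in $1/P$.

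**Step 2. Adiabatic expansion** (compare [N]). Identify $\mathbb C^2$ with the span of $e^{i\theta}$ and $e^{-i\theta}$. For fixed $\varphi$, split the trigonometric polynomials in $(x,\theta)$ into four orthogonal subspaces:

- $\mathcal X_1$: the $x$-frequency is outside $\mathbb Ze$.
- $\mathcal X_2$: the $x$-frequency is in $\mathbb Ze$, and the $\theta$-frequency is not $\pm1$.
- $\mathcal X_4=\mathbb Cv_0(\varphi)$.
- $\mathcal X_3$: the orthogonal complement of the other three.

The operator $T_1$ is invertible on $\mathcal X_1$ and vanishes on the other subspaces. The operator $T_2$ preserves $\mathcal X_1$, is invertible on $\mathcal X_2$, and vanishes on $\mathcal X_3\oplus\mathcal X_4$.

The function $\beta$ has no frequency in $\mathbb Ze$. So the compression of $T_3$ to $\mathcal X_3\oplus\mathcal X_4$ acts, at the $x$-frequency $ae$, as the matrix
$$2\big[a|e|^2\operatorname{diag}(1,-1)+\varepsilon(\mathcal B-I)\big].$$
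Since $|e|^2\ge5$, this matrix is invertible for $a\ne0$. For $a=0$ it vanishes on $v_0$ and equals $-4\varepsilon$ on $v_0^\perp$. Thus the compression vanishes on $\mathcal X_4$ and is invertible on $\mathcal X_3$.

We can now solve $(kT_1+P^2T_2+PT_3+T_4-E)v=0$ in formal series
$$v=v_0+\sum_{l\ge1}P^{-l}v_l,\qquad v_l\perp v_0,\qquad E=\sum_{l\ge0}P^{-l}E_l .$$
Suppose that $v_0,\dots,v_{l-1}$ and $E_0,\dots,E_{l-2}$ are known. The $\mathcal X_1$-component of the equation at order $kP^{-l}$ determines the $\mathcal X_1$-component of $v_l$. The $\mathcal X_2$-component at order $P^{2-l}$ determines the $\mathcal X_2$-component of $v_l$. The $\mathcal X_3\oplus\mathcal X_4$-component at order $P^{1-l}$ then determines the $\mathcal X_3$-component of $v_l$, together with $E_{l-1}$.

The $v_l$ are twisted and the $E_l$ are periodic. All of them are smooth, uniformly on $\mathcal P_R$.

Truncate the series at a sufficiently high fixed order. Divide the resulting $\psi$ by $\|\psi(\varphi)\|_{L^2_x}$, which is $1+O(1/P)$ and has bounded derivatives. We obtain a twisted $\psi$ with $\|\psi(\varphi)\|_{L^2_x}=1$ and
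$$\mathcal K\psi=\big(E^\sharp(\varphi)-\tfrac9{2\pi}\omega_2\varphi_1\big)\psi+O(T^{-1})\quad\text{uniformly}. \tag{7.1}$$
The function $E^\sharp$ is periodic. It is a constant of size $O(k^2)$ plus a function that is $O(k)$ in every $C^s$ norm.

By the normalization, $\langle\mathcal K\psi,\psi\rangle_{L^2_x}$ is real. Hence $\operatorname{Im}E^\sharp=O(T^{-1})$, and we may take $E^\sharp$ real. Since $\omega$ is Diophantine, $E^\sharp=\bar E+\omega\cdot\partial_\varphi\Sigma$, with $\bar E$ constant and $\Sigma=O(k)$ in every $C^s$ norm.

Replace $\psi$ by $e^{i\Sigma}\psi$. Then (7.1) holds with the constant $\bar E=O(k^2)$ in place of $E^\sharp$. Moreover $\|\psi\|_{C^s}\lesssim_sk^s$ on a fundamental domain.

**Step 3. Periodization.** For $F\in C_c^\infty(\mathbb R)$, put
$$w(\xi,F)=\psi(\varphi,x)\sum_{l\in\mathbb Z}\xi_{l\bmod9}\;e^{il\varphi_2}F(\varphi_1+2\pi l/9).$$
This function is periodic in $\varphi$. With normalized measure on $\mathbb T^4$,
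$$\langle w(\xi,F),w(\xi,\tilde F)\rangle=\frac{|\xi|^2}{2\pi}\int_{\mathbb R}F\,\overline{\tilde F}\,dy .$$
By (7.1),
$$\mathcal Kw(\xi,F)=w\Big(\xi,\ i\omega_1F'+\big(\bar E-\tfrac9{2\pi}\omega_2y\big)F\Big)+O_{L^2}\big(T^{-1}|\xi|\,\|F\|_{L^2}\big).$$

Take $\chi\in C_c^\infty(-2,2)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. Set
$$F_T(y)=\chi(y/T)\exp\Big(\frac i{\omega_1}\Big(\bar Ey-\frac9{4\pi}\omega_2y^2\Big)\Big),\qquad w_\xi=w(\xi,F_T).$$
In the formula for $\mathcal Kw_\xi$, only the derivative of the cut-off survives in the main term. This gives the first bound. The second follows from $T\ge k^2$.

For the third, let $w^1=w(\xi,F_1)$. Then $\langle w_\xi,w^1\rangle\gtrsim|\xi|^2$ and $\|w^1\|_s\lesssim_sk^{2s}|\xi|$. Taking $s=N$, we find
$$|\langle w_\xi,\Pi_{k^3}^\perp w^1\rangle|\lesssim T^{1/2}k^{-N}|\xi|^2=o(1)|\xi|^2 .$$
Hence $|\langle\Pi_{k^3}w_\xi,w^1\rangle|\gtrsim|\xi|^2$. Since $\|w^1\|_0\lesssim|\xi|$, the third bound follows. ∎

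### 7.3 Proof of Theorem 3

Let $\mathcal Z_R$ be the set of $(A,g)\in\mathcal V\times C^\infty(\mathbb T^4)$ for which $\mathcal Ku=\varepsilon g$ has a solution with $\|u\|_0\le R$, for some $p\in\mathcal P_R$. These sets increase with $R$. They are closed, by compactness of $\mathcal P_R$ and weak compactness in $L^2$.

By Baire's theorem, it suffices to show that each $\mathcal Z_R$ has empty interior. Because the sets increase, this follows if every pair $(A^0,g^0)$, with $A^0$ a trigonometric polynomial in $x$, is a $C^R$-limit of pairs outside $\mathcal Z_R$.

Apply Lemma 10 with $N=18(3R+13)+1$. Let $\rho=k^{-3R-13}$, and put
$$g=g^0+\rho\sum_{|(\ell,j)|\le k^3}X_{\ell,j}\,e^{i(\ell\cdot\varphi+j\cdot x)},$$
where the $X_{\ell,j}$ are independent standard complex Gaussians. Then $\mathbb E\|g-g^0\|_{C^R}\lesssim k^{-1}$.

Choose a $T^{-2}$-net in $\mathcal P_R\subset\mathbb R^4$ with $O(T^8)$ points. Suppose that $(A_P,g)\in\mathcal Z_R$, with parameter $p'$ and solution $u$. Let $p$ be a net point within $T^{-2}$ of $p'$, and let $w_\xi$ be its quasimodes. Then
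$$|\langle g,w_\xi\rangle|\le R\,|\langle u,\mathcal K_{p'}w_\xi\rangle|\lesssim\|\mathcal K_pw_\xi\|_0+T^{-2}\|w_\xi\|_1\lesssim T^{-1/2}|\xi| . \tag{7.2}$$

For fixed $p$, the functional $\xi\mapsto\langle g,w_\xi\rangle$ is a Gaussian vector in $\mathbb C^9$. By the third bound of Lemma 10, its covariance is $\gtrsim\rho^2I$. So (7.2) holds for all $\xi$ with probability $\lesssim(T^{-1/2}/\rho)^{18}$. Summing over the net gives
$$\mathbb P\big((A_P,g)\in\mathcal Z_R\big)\lesssim T^{-1}\rho^{-18}=k^{-1}.$$
For large $P$, some choice of $g$ is therefore $C^R$-close to $g^0$ and has $(A_P,g)\notin\mathcal Z_R$.

This proves the theorem. When $d=n=2$, its conclusion holds for a residual set of pairs in $\mathcal V\times C^\infty(\mathbb T^4)$. ∎

## References

[Az] A. Azimifard, *A Chern-class obstruction to measurable eigensections of analytic quasi-periodic bundle cocycles*, arXiv:2609.29577.

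[BB] M. Berti, P. Bolle, *Quasi-periodic solutions with Sobolev regularity of NLS on $\mathbb T^d$ with a multiplicative potential*, J. Eur. Math. Soc. 15 (2013).

[BBM] P. Baldi, M. Berti, R. Montalto, *KAM for quasi-linear and fully nonlinear forced perturbations of Airy equation*, Math. Ann. 359 (2014).

[BFPT] M. Berti, R. Feola, M. Procesi, S. Terracina, *Reducibility of Klein–Gordon equations with maximal order perturbations*, arXiv:2402.11377.

[CMC] P. Crowley, I. Martin, A. Chandran, *Topological classification of quasiperiodically driven quantum systems*, Phys. Rev. B 99 (2019).

[E] L. H. Eliasson, *Floquet solutions for the 1-dimensional quasi-periodic Schrödinger equation*, Comm. Math. Phys. 146 (1992).

[EK] L. H. Eliasson, S. Kuksin, *KAM for the nonlinear Schrödinger equation*, Ann. of Math. 172 (2010).

[F] R. Feola, *KAM for quasi-linear forced hamiltonian NLS*, arXiv:1602.01341.

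[FF] L. Flaminio, G. Forni, *Equidistribution of nilflows and applications to theta sums*, Ergodic Theory Dynam. Systems 26 (2006).

[FP] R. Feola, M. Procesi, *Quasi-periodic solutions for fully nonlinear forced reversible Schrödinger equations*, J. Differential Equations 259 (2015).

[IPT] G. Iooss, P. Plotnikov, J. Toland, *Standing waves on an infinitely deep perfect fluid under gravity*, Arch. Ration. Mech. Anal. 177 (2005).

[K] S. Kuksin, *A KAM-theorem for equations of the Korteweg–de Vries type*, Rev. Math. Math. Phys. 10 (1998).

[LY] J. Liu, X. Yuan, *A KAM theorem for Hamiltonian partial differential equations with unbounded perturbations*, Comm. Math. Phys. 307 (2011).

[M] R. Montalto, *Quasi-periodic solutions of forced Kirchhoff equation*, NoDEA 24 (2017).

[MP] R. Montalto, M. Procesi, *Linear Schrödinger equation with an almost periodic potential*, arXiv:1910.12300.

[MRH] I. Martin, G. Refael, B. Halperin, *Topological frequency conversion in strongly driven quantum systems*, Phys. Rev. X 7 (2017).

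[N] G. Nenciu, *Linear adiabatic theory. Exponential estimates*, Comm. Math. Phys. 152 (1993).

[YY1] Z. You, X. Yuan, *Periodic response solutions to multi-dimensional nonlinear Schrödinger equation with unbounded perturbation*, arXiv:2503.00830.

[YY2] Z. You, X. Yuan, *Quasi-periodic dynamics for multi-dimensional quasi-linear Schrödinger equations via resonant mode control*, arXiv:2601.13611.
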